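\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ddF}{d_{dF}}
\newcommand{\dX}{d_{\times}}
\newcommand{\Gap}{\textsc{Gap}}
\newcommand{\YES}{\textsc{Yes}}
\newcommand{\NO}{\textsc{No}}

\title{Beyond Factor Three: Every Constant Approximation of the\\ Fr\'echet Distance Needs Superlinearly Many Distance Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in general metric spaces, no algorithm approximates the Fr\'echet distance within a constant factor using $n^{1+o(1)}$ distance queries. A factor $\alpha$ requires $\Omega(n^{1+1/(400\alpha^2)})$ queries, and any factor below $5$ requires $\Omega(n^{4/3})$. Earlier lower bounds stop at factor $3$ and depend on a complexity hypothesis. Ours are unconditional. They hold for randomized algorithms, for discrete and continuous curves, and for the partial and the weak Fr\'echet distance. For deciding approximately which prefixes of one discrete curve are close to the other, we determine the query complexity: it is $\Theta(n^{3/2})$ for every factor in $[3,5)$.
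\end{abstract}

\section{Introduction}

The \emph{Fr\'echet distance} compares two curves by asking how far apart two points must get when they traverse the curves without backtracking. For curves with $n$ vertices, the classical algorithms for its continuous~\cite{AG} and discrete~\cite{EM} versions take roughly quadratic time. Bringmann~\cite{Bri} showed that a strongly subquadratic algorithm would give one for Orthogonal Vectors, and so refute the Strong Exponential Time Hypothesis (SETH). Bringmann and Mulzer~\cite{BM} extended this to approximating the discrete distance within a factor $1.399$. Buchin, Ophelders, and Speckmann~\cite{BOS} reached every factor below $3$, already in one dimension, and Blank~\cite{Bla} treated curves of very different sizes. A refutation of SETH has recently been announced (see the account in~\cite{HWZ}), so these results now rest on the Orthogonal Vectors Hypothesis.

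Algorithms have since caught up with the factor $3$. Cheng, Huang, and Zhang~\cite{CHZ} obtained a factor $7+\e$ in strongly subquadratic time, and Liu and Wang~\cite{LW} obtained $5+\e$. Van der Horst and Ophelders~\cite{HO} gave a $3$-approximate decision algorithm that runs in $\tilde O(n^{5/3})$ time. It works in any metric space and sees the curves only through an oracle for the free space. Larger factors allow faster algorithms. Katz~\cite{Katz} approaches the exponent $3/2$ for the discrete distance, and Huang, Wang, and Zhang~\cite{HWZ} achieve $O(n^{1+\e})$ time in fixed dimension with a factor $\exp(\exp(O(\e^{-1}\log(2/\e))))$.

This leaves the question whether the factor has to grow as the running time approaches linear. No known lower bound excludes even a $3$-approximation in near-linear time. Indeed, Buchin, Ophelders, and Speckmann~\cite{BOS} showed that the triangle inequality prevents the traditional reductions from going past $3$.

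\medskip\noindent\textbf{Our results.}
We answer the question for algorithms that work in general metric spaces and learn their input by asking for distances, which is the setting of~\cite{HO}. Such an algorithm needs $\Omega(n^{1+1/(400\alpha^2)})$ queries to achieve a constant factor $\alpha$, however much time it spends between queries. Hence $O(n^{1+\e})$ queries force a factor of at least $1/(20\sqrt\e)$, and $n\log^{O(1)}n$ queries force a factor of $\Omega(\sqrt{\log n/\log\log n})$. To our knowledge these are the first superlinear lower bounds for any factor of $3$ or more.

Compared with~\cite{BOS}, we remove the hypothesis and cover all constant factors, but we restrict the model. Our bounds do not apply to algorithms that exploit the coordinates of curves in fixed dimension.

Section~\ref{sec:prelim} defines the model and Section~\ref{sec:results} lists the bounds. Section~\ref{sec:beyond} explains how we get past the triangle inequality, and Section~\ref{sec:any} proves the bound for arbitrary factors. In Section~\ref{sec:five} a different construction gives the stronger bound $\Omega(n^{4/3})$ for factors below $5$. The decision algorithm of~\cite{HO} computes more than a yes or no answer, namely an approximate \emph{exit set}. In Section~\ref{sec:exit} we show that this task takes $\Theta(n^{3/2})$ queries for all factors in $[3,5)$.

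\section{Preliminaries}\label{sec:prelim}

Let $P=\langle p_0,\dots,p_n\rangle$ and $Q=\langle q_0,\dots,q_n\rangle$ be sequences of points in a metric space with distance $d$. The \emph{cell} $(i,j)$ lies in column $i$ and row $j$ and has \emph{value} $d(p_i,q_j)$. A \emph{walk} is a sequence of cells in which consecutive cells differ by at most one in each coordinate. Its \emph{width} is the largest value of its cells. It is \emph{monotone} if neither coordinate ever decreases. The \emph{discrete Fr\'echet distance} $\ddF(P,Q)$ is the minimum width of a monotone walk from $(0,0)$ to $(n,n)$.

The \emph{partial} distance lets the monotone walk start and end in any row. The \emph{weak} distance drops monotonicity, and the weak distance \emph{without endpoint restrictions} asks only that the walk visit all rows and columns. For polygonal curves in a normed space, each of these four distances has a continuous version, in which paths in $[0,n]^2$ replace walks~\cite{AG,BOS}. We call all eight distances \emph{variants}.

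A \emph{crossing} is a walk that visits columns $0$ and $n$, and $\dX(P,Q)$ is the minimum width of a crossing. Every discrete variant lies between $\dX$ and $\ddF$. For any interval of columns, a crossing has a subwalk that stays in the interval and visits all its columns.

\subsection{Distance queries}

For a discrete variant, a \emph{query} returns the distance between two vertices, taken from the same curve or from different curves. For a continuous variant, a query names two edges and returns all distances between their points. This is at least as strong as the oracle of~\cite{HO}. An \emph{$\alpha$-approximation} for a variant with value $D$ returns a number in $[D,\alpha D]$ with probability at least $2/3$, in every metric space or finite-dimensional normed space, respectively. We count its queries in the worst case.

\begin{definition}[Gap problem]
Let $k$ be an odd positive integer and $0<\eta\le1$. An instance of $\Gap(k,\eta)$ is a pair of discrete curves whose consecutive vertices are at distance at most $\eta$. It is a \YES-instance if $\ddF(P,Q)\le1$ and a \NO-instance if $\dX(P,Q)\ge k+2$.
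\end{definition}

\begin{lemma}\label{lem:variants}
If $\alpha<k+2-\eta$, then an $\alpha$-approximation with $T$ queries for any variant solves $\Gap(k,\eta)$ with at most $4T$ queries.
\end{lemma}
\begin{proof}
This is immediate for the discrete variants. For the continuous ones, represent each vertex $x$ by a unit vector $e_x$ and use the transportation norm~\cite{AE}. In this norm, the distance between two probability vectors is the least cost of moving one to the other, where moving a unit from $x$ to $y$ costs $d(x,y)$. In particular $\|e_x-e_y\|=d(x,y)$. A point on an edge is a probability vector supported on the two endpoints. Thus four queries to $d$ answer a query for two edges.

By convexity, every continuous variant of the resulting polygonal curves is at most $\ddF$. Conversely, take a path of width $\rho$ from the left side of $[0,n]^2$ to the right side. Sampling it finely and rounding to the nearest integers gives a crossing of width at most $\rho+\eta$. So the approximation returns at most $\alpha$ on \YES-instances and at least $k+2-\eta$ on \NO-instances.
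\end{proof}

The unit ball of this norm is a polytope. The curves can therefore be taken to lie in a space $(\R^D,L_\infty)$ of large dimension.

\subsection{Lanes and holes}

All our metrics come from weighted graphs on the vertices of $P$ and $Q$. Consecutive vertices of a curve are joined by a \emph{curve edge} of length $\eta$. For some cells $(i,j)$ there is a \emph{rung} of length $1$ between $p_i$ and $q_j$, which we identify with the cell. Every rung belongs to one of $N$ \emph{lanes}, and different lanes may have parallel rungs. There may be further edges within each curve. The metric $d$ is the minimum of $k+2$ and the shortest path distance. We reserve the word \emph{path} for this graph.

We also fix $K$ disjoint intervals of columns, called \emph{slots}. Making a \emph{hole} in a lane means choosing a slot and deleting the rungs of that lane in the columns of the slot. The next lemma adapts the usual lower bound for an OR of ANDs to distance queries.

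\begin{lemma}\label{lem:holes}
Let $K\ge200(k+1)$ and consider a deterministic algorithm with $T\le NK/(200(k+1))$ queries. Give every lane one hole, and choose a lane $s$, all independently and uniformly at random. With probability at least $4/5$, restoring the deleted rungs of lane $s$ changes none of the queries and answers of the algorithm.
\end{lemma}
\begin{proof}
A \emph{probe} asks whether a given lane has a hole in a given slot. We answer each distance query by probes, as follows. Take a shortest path in the graph in which only the holes found so far are deleted. If it has length at least $k+2$, answer $k+2$. Otherwise it has at most $k+1$ rungs, and we probe the slots that contain them. If no rung is missing, the length of the path is the correct answer. If one is missing, we have found a new hole and we try again. In total we make at most $(k+1)(T+N)$ probes.

Restoring lane $s$ has no effect unless this simulation finds its hole. Consider any lane and fix the holes of all others. Until its hole is found, its slots are probed in a fixed order. So the hole is found within the first $K/10$ probes of this lane with probability at most $1/10$. At most $10(k+1)(T+N)/K\le N/10$ lanes receive more than $K/10$ probes. Hence the expected number of holes found is at most $N/5$. The lemma follows since $s$ is independent of the holes.
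\end{proof}

We use the lemma to couple a random \NO-instance with a random \YES-instance. A correct randomized algorithm gives different outputs on the two with probability at least $1/3$. By fixing its random choices, it suffices to show that every deterministic algorithm with few queries does so with probability less than $1/3$.

\section{Results}\label{sec:results}

Table~\ref{tab:results} summarizes our bounds. The first row is an easy special case of our construction and should be regarded as folklore. The other lower bounds concern factors that the reductions in~\cite{Bla,Bri,BM,BOS} do not reach.

\begin{table}[h]
\centering
\caption{Distance queries needed for a constant factor $\alpha$ in general metric spaces. The lower bounds in the first three rows hold for all eight variants. The upper bounds are for deciding the discrete Fr\'echet distance at a given threshold.}\label{tab:results}
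\medskip
\begin{tabular}{ll|lll}
task & factor & lower bound & upper bound & Theorem\\\hline
distance & $1\le\alpha<3$ & $\Omega(n^2)$ & $O(n^2)$ & \ref{thm:three}\\
distance & $3\le\alpha<5$ & $\Omega(n^{4/3})$ & $O(n^{3/2})$ & \ref{thm:five}, \ref{thm:exit}\\
distance & any $\alpha$ & $\Omega(n^{1+1/(400\alpha^2)})$ & & \ref{thm:any}\\
exit set & $3\le\alpha<5$ & $\Omega(n^{3/2})$ & $O(n^{3/2})$ & \ref{thm:exit}
\end{tabular}
\end{table}

\section{Beyond factor three}\label{sec:beyond}

This section is informal. The factor $3$ comes from detours: if $p$ is close to $q'$, $q'$ to $p'$, and $p'$ to $q$, then $p$ cannot be far from $q$. We remove short detours by giving the graph of close pairs large girth, as in lower bounds for distance oracles~\cite{TZ}. Each lane is a monotone walk that would match the curves if it had no hole, and an algorithm has to find the holes one lane at a time.

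Large girth alone is not enough. Going from $P$ to $Q$ along one lane, back along a second, and forth along a third traces a new monotone walk of width $3$. A \NO-instance must block all such compositions. They should also not cross, since a walk could then dodge the holes by switching between them. Parallel diagonals never cross, but their shifts commute: the identity $t_a-t_b+t_s-t_a+t_b=t_s$ gives a detour with five rungs around a hole in lane $s$.

For larger factors we therefore need increasing maps that do not commute and whose compositions do not cross. On the whole line this is impossible by H\"older's theorem (see~\cite{Nav}). We need it only for short compositions on a bounded interval, and there M\"obius maps near the identity will do. Bourgain and Yehudayoff~\cite{BY} used such maps to build monotone expanders. We separate compositions by the first nonzero term of a power series, an idea that goes back to Magnus~\cite{Mag}.

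\section{Any constant factor}\label{sec:any}

Fix $k$ and $\eta$, and let $R=\lceil(k+2)/\eta\rceil$ and $C=9R$. Assume that $n\ge10^5kR$. Let $\Delta=n/(10k)$ and $M=[n/3,2n/3]$.

A \emph{lane map} is a function $f\colon\R\to\R$ with
\[
|f(x)-x|\le\Delta \qquad\text{and}\qquad 1\le\frac{f(y)-f(x)}{y-x}\le1+\frac1k\qquad\text{for all }x\ne y.
\]
Let $f_1,\dots,f_N$ be lane maps. For a \emph{word} $w=(s_1,\dots,s_r)$ over $\{1,\dots,N\}$, let $f_w$ be the map that applies $f_{s_1},f_{s_2}^{-1},f_{s_3},f_{s_4}^{-1},\dots$ in this order. A composition of at most $k$ lane maps and inverses is $3$-Lipschitz, since $(1+1/k)^k<3$. A word is \emph{reduced} if no two consecutive letters are equal. Deleting two equal consecutive letters does not change $f_w$, and repeating this yields a reduced word.

\begin{definition}[Separated maps]
Lane maps $f_1,\dots,f_N$ are \emph{separated} if $|f_v(x)-f_w(x)|\ge3C$ for all $x\in M$ and all distinct reduced words $v$ and $w$ of odd length at most $k$.
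\end{definition}

Given separated maps, we build a graph as follows. For $1\le i\le n$, let $r_s(i)$ be the integer in $[0,n]$ nearest to $\lfloor f_s(i)\rfloor$. Let $r_s(0)=0$ and $r_s(n+1)=n$. Lane $s$ consists of the rungs
\[
(i,j)\qquad\text{with}\qquad 0\le i\le n,\quad r_s(i)\le j\le r_s(i+1).
\]
There are no edges other than rungs and curve edges. We choose $K=\lfloor n/(60R)\rfloor$ slots in $M$, each of $2C+1$ columns. Note that $K\ge200(k+1)$.

\subsection{Yes-instance}

Since $r_s$ is nondecreasing, the rungs of lane $s$ form a monotone walk from $(0,0)$ to $(n,n)$.

\begin{corollary}\label{cor:yes}
If some lane has no hole, then $\ddF(P,Q)\le1$.
\end{corollary}

\subsection{No-instance}

The \emph{word of a path} lists the lanes of its rungs in order.

\begin{lemma}\label{lem:drift}
Consider a path of length less than $k+2$ from $p_i$ to $q_j$ with $i\in M$. Reduce its word to a reduced word $w$, and let $s$ be the first letter of $w$. Then $w$ has odd length at most $k$, we have $|j-f_w(i)|\le C$, and the path uses a rung of lane $s$ in a column within distance $C$ of $i$.
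\end{lemma}
\begin{proof}
The path has an odd number of rungs, hence at most $k$, and it has fewer than $R$ curve edges. Every rung changes the index by at most $\Delta+1$. So all vertices of the path have indices within $k(\Delta+1)+R$ of $i$, and these lie in $[\Delta+1,n-\Delta-1]$. A rung $(i',j')$ of lane $a$ with $i'$ in this range satisfies $f_a(i')-1<j'\le f_a(i'+1)$. Therefore $|j'-f_a(i')|\le2$ and $|i'-f_a^{-1}(j')|\le2$.

Consider an initial part of the path, with word $u$, and compare the index of its last vertex with $f_u(i)$. Each curve edge contributes an error of at most $1$ and each rung an error of at most $2$. Later maps magnify each error by less than $3$. So the two numbers differ by at most $3(R+2k)\le C$. For the whole path this gives $|j-f_w(i)|\le C$.

Finally, consider the rung whose letter survives as the first letter of $w$. The letters before it cancel among themselves. So the part of the path before this rung ends on $P$, and its word $u$ has $f_u(i)=i$. The rung thus lies in a column within distance $C$ of $i$.
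\end{proof}

\begin{lemma}\label{lem:no}
If every lane has a hole, then $\dX(P,Q)\ge k+2$.
\end{lemma}
\begin{proof}
Suppose that a walk of width less than $k+2$ stays in the columns of $M$ and visits them all. Label each of its cells with the word $w$ that Lemma~\ref{lem:drift} gives for a shortest path. If consecutive cells $(i,j)$ and $(i',j')$ have labels $v$ and $w$, then
\[
|f_v(i)-f_w(i)|\le|f_v(i)-j|+|j-j'|+|j'-f_w(i')|+|f_w(i')-f_w(i)|\le 2C+4<3C.
\]
The maps are separated, so $v=w$. Thus all cells have the same label. Let $s$ be its first letter, and let $i$ be the central column of the hole in lane $s$. The walk visits column $i$. By Lemma~\ref{lem:drift}, lane $s$ has a rung in a column within distance $C$ of $i$. But all these rungs were deleted.
\end{proof}

Combining Corollary~\ref{cor:yes} and Lemma~\ref{lem:no} with Lemma~\ref{lem:holes} gives the following.

\begin{corollary}\label{cor:lanes}
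If there are $N$ separated lane maps, then $\Gap(k,\eta)$ requires $\Omega(nN/(kR))$ queries. The implied constant is absolute.
\end{corollary}

For $k=1$, the maps $f_s(x)=x+3Cs$ with $s\le\Delta/(3C)$ are separated. We apply Lemma~\ref{lem:variants} with $\eta<3-\alpha$.

\begin{theorem}\label{thm:three}
For every constant $\alpha<3$, an $\alpha$-approximation for any variant requires $\Omega(n^2)$ queries.
\end{theorem}

\subsection{Separated M\"obius maps}

Let $N\ge2$ and put
\[
H=(3N^2)^{2k},\qquad \xi=\frac1{20H},\qquad \theta=\xi^3 .
\]
For $s\in\{1,\dots,N\}$, define
\[
A_s=\begin{pmatrix}s\\-1\end{pmatrix}\begin{pmatrix}1&s\end{pmatrix}=\begin{pmatrix}s&s^2\\-1&-s\end{pmatrix},
\qquad
g_s(x)=x+\frac{\theta(x+s)^2}{1-\theta(x+s)} .
\]
Then $g_s$ is the M\"obius map of the matrix $I+\theta A_s$. Since $A_s^2=0$, its inverse has the matrix $I-\theta A_s$. We define $g_w$ for a word $w$ in the same way as $f_w$.

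\begin{lemma}\label{lem:mobius}
If $w$ is a nonempty reduced word of length at most $2k$ and $x\in[\xi,2\xi]$, then $|g_w(x)-x|\ge\xi^{6k+2}/2$.
\end{lemma}
\begin{proof}
Let $\ell$ be the length of $w$. Expand the matrix of $g_w$ as
\[
\prod_{t=1}^{\ell}(I\pm\theta A_{s_t})=\sum_{j=0}^{\ell}\theta^jB_j,\qquad B_j=\begin{pmatrix}a_j&b_j\\c_j&d_j\end{pmatrix},
\]
where $s_t\ne s_{t+1}$ for all $t$. The $B_j$ are integer matrices and $B_0=I$. In the maximum row sum norm we have $\|A_s\|\le2N^2$, so $\sum_j\|B_j\|\le(1+2N^2)^\ell\le H$. The last coefficient is
\[
B_\ell=\pm\prod_{t<\ell}(s_{t+1}-s_t)\cdot\begin{pmatrix}s_1\\-1\end{pmatrix}\begin{pmatrix}1&s_\ell\end{pmatrix}.
\]
It has rank one and hence is not a multiple of $I$. Now
\[
g_w(x)-x=\frac{\sum_j\theta^jF_j(x)}{\sum_j\theta^j(c_jx+d_j)},\qquad\text{where }F_j(x)=b_j+(a_j-d_j)x-c_jx^2 .
\]
The denominator lies within $\theta H<1/10$ of $1$. The absolute values of the coefficients of all $F_j$ sum to at most $2H$. The polynomial $F_j$ vanishes identically only if $B_j$ is a multiple of $I$, so there is a least $j\le\ell$ for which it does not.

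The lowest nonzero coefficient of this $F_j$ is an integer, and $2Hx\le1/5$. Hence $|F_j(x)|\ge x^2(1-2Hx)\ge\frac45\xi^2$. The later terms of the numerator total at most $2H\theta^{j+1}=\theta^j\xi^2/10$ in absolute value. It follows that $|g_w(x)-x|\ge\theta^j\xi^2/2\ge\xi^{6k+2}/2$.
\end{proof}

\begin{lemma}\label{lem:separated}
If $\eta=1$, $N\ge2$, and $n\ge N^{96k^2}$, then there are $N$ separated lane maps.
\end{lemma}
\begin{proof}
We stretch $[\xi,2\xi]$ to $[0,n]$. That is, we let
\[
f_s(z)=\frac n\xi\Bigl(g_s\bigl(\xi+\tfrac{\xi z}{n}\bigr)-\xi\Bigr)\qquad\text{for }z\in[0,n],
\]
and extend $f_s$ to $\R$ with slope $1$. On $[\xi,2\xi]$ we have $x+s\le2N$. So $g_s'(x)=(1-\theta(x+s))^{-2}$ lies between $1$ and $1+6\theta N\le1+1/k$. Moreover $|f_s(z)-z|\le(n/\xi)\cdot8\theta N^2=8\xi^2N^2n\le\Delta$. Thus the $f_s$ are lane maps.

Let $v\ne w$ be reduced words of odd length at most $k$, and let $z\in M$. Write down $v$ followed by the reverse of $w$, and reduce. This gives a reduced word $u$ of length at most $2k$ with $f_u=f_w^{-1}\circ f_v$. It is nonempty because $v\neq w$. Since $2k\Delta=n/5$, all intermediate points in the evaluation of $f_u(z)$ lie in $[0,n]$. So Lemma~\ref{lem:mobius} applies and gives $|f_u(z)-z|\ge n\xi^{6k+1}/2$. As $f_w^{-1}$ is $3$-Lipschitz, we get $|f_v(z)-f_w(z)|\ge n\xi^{6k+1}/6$.

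We have $1/\xi=20\cdot9^kN^{4k}\le N^{12k}$ and $12k(6k+2)\le96k^2$, so $n\ge\xi^{-(6k+2)}$. The separation is therefore at least $1/(6\xi)\ge\frac{20}{6}\cdot144^k\ge27(k+2)=3C$.
\end{proof}

Given $\alpha\ge1$, let $\eta=1$ and let $k$ be the least odd integer with $k+1>\alpha$. Then $k\le2\alpha$. If $n\ge2^{400\alpha^2}$, then $n\ge10^5kR$ and $N=\lfloor n^{1/(400\alpha^2)}\rfloor$ satisfies the conditions of Lemma~\ref{lem:separated}. Corollary~\ref{cor:lanes} and Lemma~\ref{lem:variants} now give our main theorem.

\begin{theorem}\label{thm:any}
There is an absolute constant $c>0$ such that for all $\alpha\ge1$ and $n\ge2^{400\alpha^2}$, an $\alpha$-approximation for any variant of the Fr\'echet distance requires at least $c\,\alpha^{-2}\,n^{1+1/(400\alpha^2)}$ queries.
\end{theorem}

\begin{corollary}
No constant factor is achievable with $n^{1+o(1)}$ queries. With $O(n^{1+\e})$ queries the factor is at least $1/(20\sqrt\e)$, and with $n\log^{O(1)}n$ queries it is $\Omega(\sqrt{\log n/\log\log n})$.
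\end{corollary}

\section{Factors below five}\label{sec:five}

For $k=3$ we obtain a better exponent from diagonal lanes. Holes still block the lanes themselves, but they no longer block compositions of three lanes, since these commute. We block the compositions by a second obstacle, a gap in each lane that only a hidden \emph{bridge} can close.

We use the theorem of Bose and Chowla~\cite{BC}: for $h\ge2$ and prime $N$, there are $N$ integers in $[0,N^h]$ such that distinct multisets of $h$ of them have distinct sums. Fix $\eta$, let $R=\lceil5/\eta\rceil$ and $\Gamma=3R$, and let $n$ be large. Constants in this section may depend on $\eta$. Taking $h=3$ and scaling, we obtain $N=\Theta(n^{1/3})$ \emph{shifts} $t_1,\dots,t_N$. They are nonnegative multiples of $10\Gamma$ with $t_s+\Gamma\le n/100$, and they have the following properties.
\begin{enumerate}
\item[(S1)] If $t_a-t_b+t_c=t_s$, then $\{a,c\}=\{b,s\}$ as multisets. In particular, a nonzero difference $t_a-t_b$ determines $(a,b)$.
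\item[(S2)] If $b\notin\{a,c\}$, then $t_a-t_b+t_c$ determines $b$ and the multiset $\{a,c\}$.
\end{enumerate}
For (S2), note that $t_a-t_b+t_c=t_{a'}-t_{b'}+t_{c'}$ implies $\{a,c,b'\}=\{a',c',b\}$ as multisets, and hence $b=b'$.

Lane $s$ consists of two tracks:
\begin{align*}
\text{lower track:}&\quad (0,j)\text{ for }0\le j\le t_s,\quad\text{and}\quad(i,i+t_s)\text{ for }0<i\le0.4n,\\
\text{upper track:}&\quad (i,\min\{n,\,i+t_s+\Gamma\})\text{ for }0.3n\le i\le n.
\end{align*}
For a column $i\in[0.3n,0.4n]$, the \emph{bridge} $(s,i)$ consists of the rungs $(i,i+t_s+r)$ with $0<r<\Gamma$. When it is present, we count it as part of lane $s$. We choose $K=\lfloor n/(30R)\rfloor$ slots in $[0.7n,0.8n]$, each of $2R+1$ columns. Besides the curve edges, each curve receives two kinds of edges.
\begin{itemize}
\item A \emph{shortcut} of length $2$ joins any two vertices whose indices are at most $n/2$ and differ by at most $2\Gamma$.
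\item An edge of length $4$ joins every pair of vertices.
\end{itemize}

Call a path \emph{short} if it joins the two curves and has length less than $5$, or if it joins two vertices of the same curve and has length less than $4$. A short path has no edge of length $4$, fewer than $R$ curve edges, and at most three rungs. It has at most one shortcut, and none if it has two or more rungs. So the indices of its vertices differ by at most $n/20$.

The \emph{nominal shift} of a path is the sum of $+t_s$ over its rungs traversed from $P$ to $Q$ and of $-t_s$ over those traversed from $Q$ to $P$, where $s$ is the lane of the rung. For a short path that avoids $p_0$ and $q_n$, and for each initial part of it,
\begin{equation}\label{eq:nominal}
\text{the change in index differs from the nominal shift by at most }4\Gamma.
\end{equation}
Nominal shifts are multiples of $10\Gamma$. So the endpoints of such a path determine its nominal shift.

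\subsection{Yes-instance}

Suppose that lane $s$ has a bridge $(s,i)$ and no hole. We follow the lower track to column $i$, climb the bridge, and follow the upper track to $(n,n)$.

\begin{corollary}\label{cor:yes5}
If some lane has a bridge and no hole, then $\ddF(P,Q)\le1$.
\end{corollary}

\subsection{No-instance}

\begin{lemma}\label{lem:no5}
If every lane has a hole and there is no bridge, then $\dX(P,Q)\ge5$.
\end{lemma}
\begin{proof}
Suppose that a walk of width less than $5$ stays in the columns $[0.2n,0.8n]$ and visits them all. Each of its cells $(i,j)$ has a short path from $p_i$ to $q_j$, which avoids $p_0$ and $q_n$. The difference $j-i$ changes by at most $2$ in a step of the walk. By~\eqref{eq:nominal}, all these paths therefore have the same nominal shift $\tau$.

Suppose first that $\tau$ is not one of the $t_s$. Then every path has three rungs and no shortcut. Hence $j-i-\tau$ is within $R$ of a multiple of $\Gamma$. As $\Gamma>2R+2$, this multiple is the same along the whole walk. In the first column the path can use only lower tracks, so the multiple is $0$. In the last column it can use only upper tracks, so the multiple is $\Gamma-\Gamma+\Gamma=\Gamma$. This is a contradiction.

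Now suppose that $\tau=t_s$, and consider a cell of the walk in the central column $i$ of the hole in lane $s$. Its path can use only upper tracks and curve edges. By (S1), its word is $(s)$, or $(s,a,a)$ or $(a,a,s)$ for some $a$. In the last case the changes in index along the first two rungs cancel. In all cases the path uses a rung of lane $s$ in a column within distance $R$ of $i$. But all these rungs were deleted.
\end{proof}

\subsection{Hiding the bridge}

A pair of vertices \emph{detects} a bridge if, for some choice of holes, adding this one bridge changes their distance. The purpose of the edges within the curves is to keep the number of such bridges small.

\begin{lemma}\label{lem:detect}
Every pair of vertices detects $O(1)$ bridges.
\end{lemma}
\begin{proof}
Let $x$ and $y$ detect the bridge $(s,i)$, where $x$ lies on $P$ if either of them does. Among the shortest paths from $x$ to $y$ in the graph with the bridge, take one with the fewest bridge rungs. It is short and has at least one bridge rung. So its indices lie in $[0.25n,0.45n]$, and $x$ and $y$ determine its nominal shift $\tau$.

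If two successive rungs of the path are in the same lane, then neither is a bridge rung. Indeed, the subpath that starts and ends with these rungs has length at least $2$, and its ends lie on one curve with indices at most $\Gamma+R\le2\Gamma$ apart. Replacing it by a shortcut would reduce the number of bridge rungs without increasing the length. This leaves three cases.
\begin{enumerate}
\item The word of the path is $(s)$, $(s,a,a)$, or $(a,a,s)$, and the single letter $s$ is the bridge rung. Then $\tau=t_s$ determines $s$, and the nominal shift before the bridge rung is $0$.
\item The word is $(a,b)$ with $a\ne b$. By (S1), $\tau$ determines the word.
\item The word is $(a,b,c)$ with $b\notin\{a,c\}$. By (S2), $\tau$ leaves at most two possible words.
\end{enumerate}
In all cases there are $O(1)$ possibilities for $s$ and for the nominal shift from $x$ to $p_i$. By~\eqref{eq:nominal}, each leaves at most $8\Gamma+1$ possibilities for $i$.
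\end{proof}

Give every lane a random hole. By Lemma~\ref{lem:no5} this is a \NO-instance. Independently choose a uniformly random bridge $(s,i)$, add it, and restore the deleted rungs of lane $s$. By Corollary~\ref{cor:yes5} this is a \YES-instance.

Run a deterministic algorithm with $T\le\gamma nN$ queries on the \NO-instance, where $\gamma>0$ is a small constant. By Lemma~\ref{lem:holes}, restoring lane $s$ changes the run with probability at most $1/5$. There are $\Omega(nN)$ bridges, and the run is independent of $(s,i)$. So by Lemma~\ref{lem:detect}, one of its queries detects $(s,i)$ with probability at most $1/10$. If neither event occurs, the run on the \YES-instance is the same. Since $3/10<1/3$, the problem $\Gap(3,\eta)$ requires $\Omega(nN)$ queries. We apply Lemma~\ref{lem:variants} with $\eta<5-\alpha$.

\begin{theorem}\label{thm:five}
For every constant $\alpha<5$, an $\alpha$-approximation for any variant of the Fr\'echet distance requires $\Omega(n^{4/3})$ queries.
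\end{theorem}

\section{Exit sets}\label{sec:exit}

In this section the curves are discrete, and $Q=\langle q_0,\dots,q_m\rangle$ with $m\le2n$. Write $Q[0,j]$ for the prefix that ends at $q_j$. An \emph{$\alpha$-exit set} is a set $E$ of indices with
\[
\{j:\ddF(P,Q[0,j])\le1\}\subseteq E\subseteq\{j:\ddF(P,Q[0,j])\le\alpha\}.
\]
This is the exit set of~\cite{HO} for threshold $1$, restricted to the last column. Testing whether $m\in E$ decides the discrete Fr\'echet distance up to a factor $\alpha$.

\subsection{Lower bound}

Compositions of lanes no longer have to be blocked, as we can ignore the rows in which they end. So we need no bridges and can afford more lanes.

\begin{lemma}\label{lem:exitlower}
For $\alpha<5$, computing an $\alpha$-exit set with probability at least $2/3$ requires $\Omega(n^{3/2})$ queries.
\end{lemma}
\begin{proof}
Let $k=3$ and $\eta=1$. The theorem of Bose and Chowla with $h=2$ gives $N=\Theta(\sqrt n)$ multiples $t_s\in[0,n/100]$ of $10$ that satisfy (S1). Let $m=2n$. Lane $s$ consists of the rungs $(0,j)$ with $j\le t_s$ and the rungs $(i,i+t_s)$ with $0<i\le n$. There are no edges other than rungs and curve edges. We choose $K=\Theta(n)$ slots in $[n/3,2n/3]$, each of $7$ columns.

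If lane $s$ has no hole, then $n+t_s\in E$. Suppose that it has a hole, and that a monotone walk of width less than $5$ leads from $(0,0)$ to $(n,n+t_s)$. Each of its cells $(i,j)$ with $i\ge n/5$ has a path with one or three rungs and at most three curve edges, and this path avoids $p_0$. So $j-i$ is within $3$ of the nominal shift of the path, which is a multiple of $10$. This nominal shift cannot change in a step of the walk, and it equals $t_s$ in the last cell. In the central column of the hole, (S1) shows that the word of the path is $(s)$, $(s,a,a)$, or $(a,a,s)$. So the path uses a deleted rung of lane $s$, a contradiction. Hence $n+t_s\notin E$.

Thus $E$ reveals whether every lane has a hole, and Lemma~\ref{lem:holes} gives the bound $\Omega(nN)$.
\end{proof}

\subsection{Upper bound}

The matching upper bound uses the surrogates of van der Horst and Ophelders~\cite{HO}, with pieces that consist of a single vertex. It saves queries only, and the computation between the queries takes quadratic time.

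\begin{lemma}\label{lem:exitupper}
A $3$-exit set can be computed deterministically with $O(n^{3/2})$ queries.
\end{lemma}
\begin{proof}
Split both curves into $O(\sqrt n)$ blocks of $O(\sqrt n)$ consecutive vertices, and query all pairs within each block. Then treat each of the $O(n)$ pairs of a block $I$ of columns and a block $J$ of rows as follows.

Put a cursor $j$ on the first row of $J$. For each $i\in I$ in increasing order, advance the cursor while $j\in J$ and $d(p_i,q_j)>1$, and then set $g(i)=j$ if still $j\in J$. Mark every cell $(i,j')\in I\times J$ for which $g(i)$ is defined and $d(q_{g(i)},q_{j'})\le2$. Repeat this with the roles of the curves exchanged. This takes $O(\sqrt n)$ new queries per pair of blocks, and marked cells have value at most $3$.

Consider a monotone walk of width at most $1$ from $(0,0)$. Its part in $I\times J$, if nonempty, starts in the first column of $I$ or in the first row of $J$. By symmetry assume the former. By induction on $i$, the cursor does not pass the lowest cell of this part in column $i$. So $g(i)$ is defined for each of its cells $(i,j')$, and $d(q_{g(i)},q_{j'})\le2$ by the triangle inequality. Hence all cells of the walk are marked. We return the rows $j$ for which a monotone walk of marked cells leads from $(0,0)$ to $(n,j)$.
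\end{proof}

\begin{theorem}\label{thm:exit}
For $3\le\alpha<5$, the deterministic and randomized query complexities of computing an $\alpha$-exit set are both $\Theta(n^{3/2})$.
\end{theorem}

\section{Discussion}

In general metric spaces, the factor achievable with $n^{1+\e}$ distance queries must grow without bound as $\e$ tends to $0$. We have not determined its rate of growth. Our lower bound is $\Omega(\e^{-1/2})$, while the factor that Huang, Wang, and Zhang~\cite{HWZ} achieve in fixed dimension is doubly exponential. For factors in $[3,5)$ our bounds are tight for exit sets, but for the distance itself the exponent is only known to lie between $4/3$ and $3/2$. By Theorem~\ref{thm:exit}, an algorithm that beats $3/2$ cannot compute exit sets along the way.

For curves given by coordinates in fixed dimension, we know of no superlinear lower bound at factor $3$ or above, even a conditional one. Our results show that a constant-factor algorithm with almost linear running time would have to use more about the space than its distances and the triangle inequality.

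\end{document}
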